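\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Loop}{\mathsf{Loop}}
\newcommand{\hyp}{\mathsf{hyp}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\bm}{\overline\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvd}{\quad\xrightarrow[n\to\infty]{(d)}\quad}

\title[Sharp conditions for condensation in Cauchy trees]{Sharp conditions for condensation in critical Cauchy Bienaym\'e--Galton--Watson trees}
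\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Bienaym\'e--Galton--Watson tree with exactly $n$ vertices, whose offspring distribution is critical and has a regularly varying tail of index $-1$. Under an additional pointwise assumption, Kortchemski and Richier proved that its maximal degree has Cauchy fluctuations and that its looptree converges to a circle. We give a necessary and sufficient condition for this theorem. We then find the exact scale at which regularity of the offspring distribution forces convergence to the circle. Finally, we show that the tail assumption alone does not force it: every random mass partition can describe the macroscopic degrees along a subsequence. In this generality we obtain the optimal lower bound on the maximal degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $\T$ be a Bienaym\'e--Galton--Watson (BGW) tree with offspring distribution $\mu$, and let $\T_n$ be $\T$ conditioned to have $n$ vertices. If $\mu$ is critical and attracted to a stable law of index $\alpha\in(1,2]$, the scaling limit of $\T_n$ is known without any assumption on the individual masses $\mu(k)$ \cite{Ald93,Duq03}. Results on condensation, that is, on the emergence of one vertex whose degree dominates all the others, have required more. For subcritical trees \cite{JS11,Kor15,KV25}, they assume that $\mu(k)$ itself varies regularly.

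\subsubsection*{Critical Cauchy trees}
Kortchemski \& Richier \cite{KR19} discovered that condensation also occurs when $\mu$ is critical and $\alpha=1$. For trees with \emph{at least} $n$ vertices they only need regular variation of the tail of $\mu$. For $\T_n$ they need regular variation of $\mu(k)$, in order to apply a local estimate of Berger \cite{Ber19} and an argument of Armend\'ariz \& Loulakis \cite{AL11}. They leave open whether the tail assumption is enough \cite[Section 1.5]{KR19}. Since then, Addario-Berry, Donderwinkel \& Kortchemski \cite{ADK25} have found the height and the width of $\T_n$, and Baeriswyl \& Stufler \cite{BS26} have proved a local limit theorem for its maximal degree. Both works keep the pointwise assumption.

We show that the tail assumption is not enough, and we determine what has to be added to it.

\subsection{Looptrees}
The \emph{degree} of a vertex is its number of children. We write $\Delta_n=\Delta_n^{(1)}\ge\Delta_n^{(2)}\ge\cdots$ for the degrees of $\T_n$, followed by zeros. The looptree $\Loop(\tau)$ of a plane tree $\tau$ \cite{CK14} has one cycle of length $k+1$ for each vertex of degree $k\ge1$. This cycle visits the vertex and then its children from left to right. The looptree carries its graph distance, and convergence of metric spaces is in the Gromov--Hausdorff sense. We let $\mathbb S_1$ be the circle of length $1$.

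\subsection{Framework and scaling constants}
Put $\bm(x)=\mu((x,\infty))$. Our standing assumption is that, for a slowly varying function $L$,
\begin{equation}\label{H}
\mu\text{ is critical and aperiodic},\qquad \bm(x)\underset{x\to\infty}{\sim}\frac{L(x)}{x}.\tag{H}
\end{equation}
Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ with law $\mu$ and let $S_n=\xi_1+\dots+\xi_n$. Fix sequences such that
\begin{equation}\label{eq:ab}
n\bm(a_n)\to1,\qquad b_n=n\E[\xi;\,\xi>a_n]+o(a_n).
\end{equation}
Our $b_n$ is the $|b_n|$ of \cite{KR19}. We have $a_n=o(b_n)$, and $(S_n-n+b_n)/a_n$ converges in law to an asymmetric Cauchy variable $\mathcal C$, with
\[\ln\E[e^{-s\mathcal C}]=\int_0^\infty(e^{-sx}-1+sx\mathbf 1_{x\le1})\,\frac{\mathrm dx}{x^2},\qquad s>0.\]
Its density $\varphi$ is bounded, continuous and positive on $\mathbb R$ \cite{Zol86}. Theorem 1 of \cite{KR19} says that if moreover $\mu(k)\sim L(k)/k^2$, then
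\begin{align}
\frac{\Delta_n-b_n}{a_n}&\cvd-\mathcal C,\label{eq:fluct}\\
\frac1{b_n}\cdot\Loop(\T_n)&\cvd\mathbb S_1.\label{eq:circle}
\end{align}
(We state \eqref{eq:fluct} with the sign and centering that their proof gives; compare \cite{KV25,BS26}.)

\subsection{A necessary and sufficient condition}
Set $I_n=(b_n,b_n+a_n]$.

\begin{theorem}\label{thm:iff}
Assume \eqref{H}. Then \eqref{eq:fluct} holds if and only if $\mu(I_n)>0$ for all large $n$ and
\begin{gather}
\lim_{n\to\infty}\frac{\mu((b_n+sa_n,b_n+ta_n])}{\mu(I_n)}=t-s\qquad\text{for all real }s<t,\tag{A}\label{A}\\
\lim_{K\to\infty}\limsup_{n\to\infty}\frac{n}{\mu(I_n)}\,\P\big(\xi_1+\xi_2\in I_n,\ \min(\xi_1,\xi_2)>Ka_n\big)=0.\tag{B}\label{B}
\end{gather}
In that case \eqref{eq:circle} holds as well, and $\P(|\T|=n)\sim\mu(I_n)/a_n$.
\end{theorem}

Condition \eqref{B} is automatic when $\mu((x,x+a_n])=O(\mu(I_n))$ uniformly in $x\in[b_n/3,b_n]$. Indeed, by conditioning on the smaller variable, the probability in \eqref{B} is then $O(\bm(Ka_n)\mu(I_n))$. This recovers the theorem of \cite{KR19}. It also allows a sparse support. For instance, by the prime number theorem with its classical error term, it applies if $\mu(k)=c\mathbf 1_{k\text{ prime}}/(k^2\ln k)$ for large $k$.

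Conditions \eqref{A} and \eqref{B} resemble the insensitivity and truncation hypotheses of Denisov, Dieker \& Shneer \cite{DDS08}, who give sufficient conditions for one-big-jump estimates. Our proof of sufficiency is modelled on Kesten's bound for locally subexponential laws \cite{AFK03}.

\subsection{The threshold for condensation}
The convergence \eqref{eq:circle} needs much less regularity than \eqref{eq:fluct}. Let $w$ be regularly varying with index $1$, with $w(x)=o(x)$. Consider the assumption that intervals of length $w(x)$ have the expected mass up to constants:
\begin{equation}\label{W}
\mu((x,x+w(x)])\asymp\frac{w(x)}{x}\,\bm(x)\qquad\text{as }x\to\infty.\tag{W}
\end{equation}
Set $u_n=w(b_n)$, $v_n=w(u_n)$ and
\[\Theta_n=\frac{a_n\,\bm(u_n)}{u_n\,\bm(b_n)}\,\min\big(1,n\bm(v_n)\big).\]
Up to asymptotic equivalence, $\Theta_n$ depends only on $L$ and $w$.

\begin{theorem}\label{thm:threshold}
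Fix $w$ as above and a slowly varying $L$ with $\int^\infty L(x)\,\mathrm dx/x<\infty$. The convergence \eqref{eq:circle} holds for every $\mu$ satisfying \eqref{H} and \eqref{W} if and only if $\Theta_n\to\infty$.
\end{theorem}

The threshold lies at $w(b_n)=\sqrt{a_nb_n}$, up to a factor $(b_n/a_n)^{o(1)}$; see \eqref{eq:half}.

\subsection{The tail assumption alone}
Let $\lambda_n=\ln(b_n/a_n)$, and let $\nabla$ be the set of sequences $p_1\ge p_2\ge\dots\ge0$ with $\sum p_i\le1$. Sequences carry the product topology.

\begin{theorem}\label{thm:general}
Assume \eqref{H}.
\begin{enumerate}
\item In probability, the number of degrees of $\T_n$ exceeding $\sqrt{a_nb_n}$ is $o(\lambda_n)$ and their sum is $(1+o(1))b_n$. Consequently,
\[\frac{\lambda_n\Delta_n}{b_n}\quad\xrightarrow[n\to\infty]{(\P)}\quad\infty,\]
and the laws of $(\Delta^{(i)}_n/b_n:i\ge1)$ are tight, with all limit points carried by $\nabla$.
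\item Along any subsequence, \eqref{eq:circle} holds if and only if $\Delta_n/b_n\to1$ in probability.
\end{enumerate}
\end{theorem}

Both consequences in (i) are optimal, whatever the function $L$.

\begin{theorem}\label{thm:all}
Let $\mu_0$ satisfy \eqref{H} and let $\omega_n\to\infty$. There exists $\mu$ satisfying \eqref{H}, with the same $L$, $(a_n)$ and $(b_n)$, such that:
\begin{enumerate}
\item every probability measure on $\nabla$ is a subsequential limit of the laws of $(\Delta^{(i)}_n/b_n:i\ge1)$;
\item $\limsup_{n}\P(\Delta_n\le\omega_nb_n/\lambda_n)=1$;
\item there are no constants $\gamma_n$ and random variable $V>0$ such that $\gamma_n^{-1}\cdot\Loop(\T_n)\to V\cdot\mathbb S_1$ in distribution.
\end{enumerate}
\end{theorem}

Specially built offspring distributions were used to produce unusual large degrees in \cite[Example 19.37]{Jan12} and \cite[Theorem 1.2]{ADK25}. The difficulty here is that the tail is prescribed.

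\begin{example}
Suppose that $\bm(x)=\frac{c}{x\ln^2x}(1+\eps(x))$ with $\eps(x)\to0$. Then $a_n\sim cn/\ln^2n$ and $b_n\sim cn/\ln n$, and $\Theta_n\to\infty$ if and only if $w(x)=o(x/\sqrt{\ln x})$. There are three regimes.
\begin{itemize}
\item If $\eps(x)=o(1/\ln x)$, then \eqref{eq:fluct} and \eqref{eq:circle} hold.
\item If $\eps(x)=o(1/\sqrt{\ln x})$, then \eqref{eq:circle} holds: choose $w$ with $x\eps(x)=o(w(x))$ and $\Theta_n\to\infty$.
\item In general $\Delta_n\gg n/(\ln n\,\ln\ln n)$ in probability, and no better lower bound is true.
\end{itemize}
Neither $o$ can be replaced by $O$. For the first, start from $\mu_0(k)=c/(k\ln k)^2$ for large $k$, and empty $I_n$ along a sparse sequence using Lemma \ref{lem:move}. For the second, use the construction of Section \ref{ss:parity} with $w(x)=x/\sqrt{\ln x}$.
\end{example}

\begin{remark}
Theorem \ref{thm:iff} characterizes the measures for which \eqref{eq:fluct} and \eqref{eq:circle} both hold. For \eqref{eq:circle} alone, Theorem \ref{thm:threshold} is optimal among assumptions of the form \eqref{W}, but we do not give an explicit criterion for an individual $\mu$.
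\end{remark}

\section{Estimates for Cauchy random walks}\label{sec:walk}

From now on \eqref{H} is in force and $n$ is large. We often drop the index $n$, and we set
\[\delta=a/b=e^{-\lambda},\qquad t_n=\sqrt{ab}.\]
The letters $c,C$ denote positive constants, independent of $n$, which may change from line to line. For an event $E$, put
\[Q(E)=a\,\P(E,\ S_n=n-1),\qquad Z=a\,\P(S_n=n-1).\]
We recall the coding of trees by walks \cite[Section 6.1]{Pit06}, \cite[Section 1]{LG05}. We have $\P(|\T|=n)=\P(S_n=n-1)/n$. Under the probability $Q/Z$, a suitable cyclic shift of $(\xi_1,\dots,\xi_n)$ has the law of the degrees of $\T_n$ in lexicographical order. We therefore also write $\Delta=\Delta^{(1)}\ge\Delta^{(2)}\ge\cdots$ for the ranked values of $\xi_1,\dots,\xi_n$.

\subsection{Scaling constants and the local limit theorem}
We use freely the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT89}. The function $\ell(x)=\int_x^\infty\bm(y)\,\mathrm dy$ is slowly varying, $L=o(\ell)$, and $b_n=n\ell(a_n)+a_n+o(a_n)$. Thus $(a_n)$ and $(b_n)$ are regularly varying with index $1$, $\lambda\to\infty$ and $\lambda=o(\ln n)$. The same formula gives, uniformly in $0\le k\le\ln n$,
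\begin{equation}\label{eq:shift}
a_{n-k}\sim a_n,\qquad b_{n-k}=b_n+o(a_n).
\end{equation}
By Potter's bounds, a slowly varying function changes by a factor $\delta^{o(1)}$ on $[a,8b]$. In particular $n\bm(x)=(a/x)\delta^{o(1)}$ there. Moreover,
\begin{equation}\label{eq:potter}
\tfrac12(a/x)^{4/3}\le n\bm(x)\le2(a/x)^{2/3},\qquad x\ge a.
\end{equation}
Integrating the upper bound over $[a,b]$ shows that
\begin{equation}\label{eq:ell}
\ell(b_n)\sim\ell(a_n)\sim b_n/n.
\end{equation}

Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL71} states that
\[\sup_{z\in\Z}\big|a_n\P(S_n=z)-\varphi((z-n+b_n)/a_n)\big|\to0.\]
Hence $\sup_z\P(S_m=z)\le C/a$ for $n/4\le m\le n$. By \eqref{eq:shift}, for fixed $R$,
\begin{equation}\label{eq:llt}
a\,\P(S_{n-k}=z)=\varphi((z-n+b)/a)+o(1)
\end{equation}
uniformly in $k\le\ln n$ and in integers $z$ with $|z-n+b|\le Ra$. Also, for $k\le\ln n$, $M\ge1$ and all $x,z$, a first moment bound gives
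\begin{equation}\label{eq:extra}
a\,\P\big(S_{n-k}=z,\ \#\{i\le n-k:\xi_i>x\}\ge M\big)\le Cn\bm(x)/M.
\end{equation}

Finally, let $x\ge a$, and let $Y$ be either $\xi\mathbf 1_{\xi\le x}$ or $\xi$ conditioned on $\{\xi\le x\}$. By Karamata's theorem, $\E[Y^2]\le Cx^2\bm(x)\le Cx^2/n$. Since $0\le Y\le x$, we get
\begin{equation}\label{eq:mgf}
\E\big[e^{\pm2(Y-\E Y)/x}\big]\le e^{C/n}.
\end{equation}

\subsection{Upper bounds}
Let $\Pi$ be the multiset of those values among $\xi_1,\dots,\xi_n$ which exceed $a$. Under another probability $\bP$, let $\Pi$ be a Poisson process with intensity $n\mu$ restricted to $(a,\infty)$. In both cases, $\Sigma$ is the sum of the points of $\Pi$. We let $\Sigma_{\le x}$ and $\Sigma_{>x}$ be the sums of the points which are $\le x$ and $>x$, and $N_{>x}$ the number of the latter.

\begin{lemma}\label{lem:poisson}
There is $C$ such that, for every event $E$ depending only on $\Pi$,
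\[Q(E)\le C\,\bE\big[e^{-|\Sigma-b|/a};\,E\big].\]
\end{lemma}

\begin{proof}
Let $\widehat S$ be a random walk whose steps are distributed as $\xi$ given $\{\xi\le a\}$. For $n/4\le m\le n$ we have $\P(\xi\le a)^m\ge c$, so $\sup_z\P(\widehat S_m=z)\le C/a$. For $3n/4\le m\le n$ we claim that
\[\P(\widehat S_m-\E\widehat S_m=z)\le Ca^{-1}e^{-|z|/a}.\]
As is customary for local large deviations (see \cite{CD19,Ber19}), cut the sum into two halves. One half deviates from its mean by at least $|z|/2$, which has probability at most $Ce^{-|z|/a}$ by \eqref{eq:mgf}. The other half then has to take a prescribed value. This proves the claim.

On $\{S_n=n-1\}$, the number $k$ of points of $\Pi$ is at most $n/a=o(a)$. For such $k$ we have $\E\widehat S_{n-k}=n-b+o(a)$. Summing over the tuples $(y_1,\dots,y_k)$ of integers larger than $a$ whose multiset lies in $E$, we obtain
\begin{align*}
Q(E)&\le a\sum_{k\le n/a}\binom nk\sum_{y}\prod_{i}\mu(y_i)\;\P\Big(\widehat S_{n-k}=n-1-\sum_iy_i\Big)\\
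&\le C\sum_{k\ge0}\frac1{k!}\sum_y\prod_i\big(n\mu(y_i)\big)\,e^{-|\sum_iy_i-b|/a}.
\end{align*}
The last sum equals $e^{n\bm(a)}\bE[e^{-|\Sigma-b|/a};E]$.
\end{proof}

For $x\ge a$ and every integer $r\ge1$,
\begin{equation}\label{eq:poi}
\bE\big[e^{\Sigma_{\le x}/x}\big]\le e^{(e-1)n\bm(a)}\le C,\qquad\bP(N_{>x}\ge r)\le(n\bm(x))^r.
\end{equation}
We shall also use Mecke's formula: the expected sum of $F(y,\Pi)$ over the points $y$ of $\Pi$ is $\sum_{y>a}n\mu(y)\bE[F(y,\Pi+\{y\})]$, and similarly for pairs of points.

\begin{corollary}\label{cor:upper}
Uniformly in integers $r\ge1$,
\[Q(N_{>t_n}\ge r)\le C\delta^{r/3},\qquad Q\big(|\Sigma_{>t_n}-b|>\delta^{1/4}b\big)\le C\exp(-\delta^{-1/4}).\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:poisson} and \eqref{eq:poi}. For the first bound, $n\bm(t_n)\le\delta^{1/3}$. For the second, $|\Sigma-b|/a\ge(|\Sigma_{>t_n}-b|-\Sigma_{\le t_n})/t_n$.
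\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:plant}
For every $R>0$ there are $c,M>0$ such that the following holds for large $n$. Let $1\le k\le\ln n$, and let $D\subset(a,\infty)^k$ consist of tuples whose sum is within $Ra$ of $b$. Let $E$ be the event that some $k$ of the variables $\xi_1,\dots,\xi_n$ form a tuple of $D$, while the others are at most $Ma$. Then
\[Q(E)\ge c\,(k+M)^{-k}\,(n\mu)^{\otimes k}(D).\]
\end{lemma}

\begin{proof}
Count the ordered $k$-tuples of distinct indices whose values lie in $D$, and such that among the other variables at most $M$ exceed $a$ and none exceeds $Ma$. If $M$ is large enough, \eqref{eq:llt} and \eqref{eq:extra} show that the $Q$-integral of this count is at least $c(n\mu)^{\otimes k}(D)$. When the count is positive, $E$ occurs and at most $k+M$ variables exceed $a$, so the count is at most $(k+M)^k$.
\end{proof}

The next bound holds even if the support of $\mu$ has large gaps. We reach $b$ by jumps of geometrically decreasing sizes.

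\begin{lemma}\label{lem:Z}
We have $Z\ge\exp(-o(\lambda^2))$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/4)$, set $r_j=\eta^jb$, and let $k$ be the first index with $r_k\le2a$. Then $k\le1+\lambda/\ln(1/\eta)$. Let $D$ be the set of $(y_1,\dots,y_k)$ such that $b-y_1-\dots-y_j\in[r_j,2r_j)$ for every $j\le k$. Given the previous coordinates, $y_j$ ranges over an interval of length $\eta r_{j-1}$ contained in $[r_{j-1}/2,2r_{j-1}]\subset(a,2b]$. By regular variation of $\bm$, its $n\mu$-measure is at least $c_\eta n\bm(2b)\ge\delta^2$. Lemma \ref{lem:plant} with $R=4$ gives $Z\ge c\delta^{3k}$. Hence $\liminf\lambda^{-2}\ln Z\ge-3/\ln(1/\eta)$, and we let $\eta\to0$.
\end{proof}

\section{BGW trees and looptrees under the tail assumption}

We start with a deterministic observation. Four points of a metric space define three sums $d(x,y)+d(z,t)$, one for each pairing. Let $\hyp$ be the supremum, over all quadruples, of the gap between the two largest sums (Gromov's four-point constant). Like the diameter, it is continuous for the Gromov--Hausdorff topology. The triangle inequality gives $\hyp\le\diam$, and four equally spaced points show that $\hyp(\mathbb S_1)=\diam(\mathbb S_1)=1/2$.

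If two spaces are glued at one point, the constant of the union is the larger of their constants. Indeed, a quadruple with two points on each side has gap $0$, and a point which is alone on its side can be moved to the gluing point without changing the gap. A looptree is built from cycles by such gluings. Therefore
\begin{equation}\label{eq:hyp}
\hyp(\Loop(\T_n))\le\frac{\Delta_n^{(1)}+1}2,\qquad\diam(\Loop(\T_n))\ge\frac{\Delta_n^{(1)}+\Delta_n^{(2)}}2.
\end{equation}
For the second bound, take on each of the two longest cycles a point farthest from the other cycle.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Part (i) follows from Corollary \ref{cor:upper}, with $r=\lceil\eps\lambda\rceil$ for arbitrary $\eps>0$, and Lemma \ref{lem:Z}. The ``only if'' part of (ii) follows from \eqref{eq:hyp}. Conversely, suppose that $\Delta_n/b_n\to1$ in probability along a subsequence, and let $v$ be a vertex of maximal degree.

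\emph{The height.} Let $H$ be the height of $\T_n$. By time reversal, the height of the $j$-th vertex of an infinite BGW forest has the law of the number of weak ascending ladder times of $(S_i-i:i\ge0)$ in $[1,j]$ \cite[Section 1]{LG05}. Let $\pi_n$ be the probability that the first such time exceeds $n$. Under \eqref{H}, $(\pi_n)$ is slowly varying \cite[Proposition 12]{KR19}. By Lemma \ref{lem:Z}, $\P(|\T|=n)\ge e^{-\ln^2n}$. Thus
\[\P(H\ge\sqrt n)\le n(1-\pi_n)^{\sqrt n}e^{\ln^2n}\to0,\]
and $H/b\to0$ in probability.

\emph{The {\L}ukasiewicz path.} Let $R$ be the maximum of $\sum_{i\in J}(\xi_i-1)$ over the cyclic intervals $J\subset\{1,\dots,n\}$, possibly empty, which avoid the index of $v$. Put $Y_i=\xi_i\mathbf 1_{\xi_i\le t_n}$ and $V_j=\sum_{i\le j}(Y_i-\E Y_i)$. As $\E Y_i\le1$, on $\{\Delta>t_n\}$ we have
\[R\le3\max_{j\le n}|V_j|+\Sigma_{>t_n}-\Delta.\]
If $\max_j|V_j|>2\delta^{1/4}b$, a partial sum within one of the two halves of the sequence exceeds $\delta^{1/4}b$ in absolute value. Apply Doob's inequality and \eqref{eq:mgf} to that half, and the local limit theorem to the other. This gives
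\[Q\Big(\max_j|V_j|>2\delta^{1/4}b\Big)\le C\exp(-\delta^{-1/4})=o(Z).\]
Together with (i), it follows that $R/b\to0$ in probability.

\emph{Distances.} We conclude with the distance bound used in \cite{KR19}. For a vertex $x$, let $|x|$ be its height, and let $W(x)$ be the sum of $(\text{degree}-1)$ over the vertices preceding $x$. If $x$ is the $i$-th of the $k$ children of $y$, then $W(x)-W(y)=k-i$, while their distance in the looptree is at most $k-i+1$. Hence, whenever $y$ is an ancestor of $x$,
\[d(x,y)\le W(x)-W(y)+|x|-|y|.\]
So every strict descendant of $v$ is within distance $R+H$ of a child of $v$. We have $W\le R$ up to and including $v$, and $W=W(v)-1$ just after the descendants of $v$. Thus every other vertex has $W\le2R$, and is within distance $3R+2H$ of $v$, going through the root. The cycle formed by $v$ and its children is isometrically embedded and has length $\Delta_n+1$. This proves \eqref{eq:circle}.
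\end{proof}

\section{Cauchy fluctuations of the maximal degree}

We now prove Theorem \ref{thm:iff}. Write $m_n=\mu(I_n)$. For $y>b/2$, the probability $\P(\Delta=y,S_n=n-1)$ lies between
\[n\mu(y)\,\P\Big(S_{n-1}=n-1-y,\ \max_{i<n}\xi_i\le b/2\Big)\quad\text{and}\quad n\mu(y)\,\P(S_{n-1}=n-1-y).\]
By \eqref{eq:llt} and \eqref{eq:extra}, for fixed $R$ and uniformly in $|y-b|\le Ra$,
\begin{equation}\label{eq:max}
Q(\Delta=y)=(1+o(1))\,n\mu(y)\,\varphi((b-y)/a).
\end{equation}

\subsection{Necessity}
Assume \eqref{eq:fluct}. Since $\varphi$ is positive and continuous, \eqref{eq:max} shows that the measure $B\mapsto n\mu(b+aB)/Z$ converges vaguely to Lebesgue measure. This gives $Z\sim nm_n$ and \eqref{A}.

Next, apply Lemma \ref{lem:plant} to $D=\{(y_1,y_2):y_1+y_2\in I_n,\ \min(y_1,y_2)>Ka\}$, with $K\ge1$. For large $n$, its event $E$ implies $\Delta\le b-(K-1)a$. Hence the $\limsup$ in \eqref{B} is at most $C\,\P(\mathcal C\ge K-1)$, with $C$ independent of $K$. This gives \eqref{B}.

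\subsection{Sufficiency}
Assume \eqref{A} and \eqref{B}. For large $x$, let $j(x)$ be the first index $j$ with $b_{j+1}>x$. By \eqref{eq:shift}, $0\le x-b_{j(x)}=o(a_{j(x)})$, and $a_{j(x)}$ is regularly varying in $x$ with index $1$. By \eqref{A}, locally uniformly in $s\le t$,
\begin{equation}\label{eq:flat}
\frac{\mu((x+sa_{j(x)},x+ta_{j(x)}])}{m_{j(x)}}\quad\xrightarrow[x\to\infty]{}\quad t-s.
\end{equation}
Let $J_i=I_n+ia$ for $i\in\Z$. By \eqref{eq:flat}, $\mu(J_{i+1})/\mu(J_i)\to1$ uniformly in $b+ia\in[b/2,2b]$. So for every $\gamma>0$, for large $n$ and all such $i$,
\begin{equation}\label{eq:growth}
\mu(J_i)\le e^{\gamma|i|}m_n\qquad\text{and}\qquad nm_n\ge e^{-2\gamma/\delta}.
\end{equation}
The second bound follows by summing the first, since $n\mu((b,2b])\ge\delta^2$.

The main step is to pass from two large jumps to any number of them.

\begin{lemma}\label{lem:kesten}
For every $\eps>0$ there is $K\ge8$ with the following property. If $\nu$ is the restriction of $n\mu$ to $(Ka,\infty)$, then for large $n$ and every $J=(x,x+a]$ with $x\in[b/2,2b]$,
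\[\sum_{k\ge2}\frac{\nu^{*k}(J)}{k!}\le\eps\,\nu(J).\]
\end{lemma}

\begin{proof}
Let $\eta>0$, choose $K_0$ for which the $\limsup$ in \eqref{B} is smaller than $\eta$, and put $K=\max(8,5K_0)$. We first show that
\begin{equation}\label{eq:two}
\nu^{*2}((y,y+a])\le64\,\eta\,\frac by\,\nu((y,y+a]),\qquad0<y\le2b.
\end{equation}
The left side vanishes unless $y>Ka$, which we assume. As $a_{j(y)}\le5a$, we can cut $(y,y+a]$ into intervals with lengths in $[a_{j(y)}/10,a_{j(y)}/5]$. Let $J'=(z,z']$ be one of them and let $j=j(z)$. Since $z\in[y,2y]$, its length lies in $[a_j/30,2a_j/5]$. Hence $J'\subset I_j$, and $m_j\le32\mu(J')$ by \eqref{eq:flat}. Since $z\le3b$, we have $K_0a_j\le Ka$. By \eqref{eq:ell}, $j\sim z/\ell(z)\ge y/\ell(a)\sim ny/b$. Therefore
\[\nu^{*2}(J')\le n^2\eta\,m_j/j\le64\,\eta\,(b/y)\,\nu(J'),\]
and \eqref{eq:two} follows by summing over $J'$.

Now let $k\ge2$ with $\nu^{*k}(J)>0$. Then $kKa\le x+a$, so $a\le x/(4k)$. If $k$ numbers have their sum in $J$, removing the largest leaves a sum of at most $(1-1/k)(x+a)\le x-x/(2k)$. Thus $\nu^{*k}(J)\le kA_{k-1}$, where
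\[A_i=\int_{[0,\,x-x/(2k)]}\nu^{*i}(\mathrm dz)\,\nu(J-z).\]
For $i\ge1$, \eqref{eq:two} with $y=x-z\ge b/(4k)$ gives
\[A_i\le\int_{[0,\,x-x/(2k)]}\nu^{*(i-1)}(\mathrm dz)\,\nu^{*2}(J-z)\le256\,\eta k\,A_{i-1}.\]
Since $A_0=\nu(J)$ and $k^k\le e^kk!$, we get $\nu^{*k}(J)/k!\le e(256e\eta)^{k-1}\nu(J)$. It remains to take $\eta$ small.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:iff}]
Fix $\eps>0$, take $K$ from Lemma \ref{lem:kesten}, and let $R\ge2$. Write $\Sigma'=\Sigma_{\le Ka}$, $\Sigma''=\Sigma_{>Ka}$ and $N=N_{>Ka}$. Under $\bP$, $\Sigma'$ is independent of $(\Sigma'',N)$. We bound $Q(|\Delta-b|>Ra)$ by Lemma \ref{lem:poisson}, distinguishing three cases. The constants below do not depend on $\eps$, $K$ or $R$.

By \eqref{eq:poi} and \eqref{eq:growth}, the case $|\Sigma''-b|>b/3$ contributes at most
\[Ce^{-b/(3Ka)}\,\bE\big[e^{\Sigma'/(Ka)}\big]=o(nm_n).\]
Otherwise $N\ge1$, and $\Sigma''$ lies in some $J_i$ to which \eqref{eq:growth} applies; we take $\gamma=1/(2K)$. By Lemma \ref{lem:kesten}, the case $N\ge2$ contributes at most
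\[C\eps\,nm_n\,\bE\sum_{i\in\Z}e^{\gamma|i|-|i+\Sigma'/a|}\le C\eps\,nm_n\,\bE\big[e^{\gamma\Sigma'/a}\big]\le C\eps\,nm_n.\]
If $N=1$, then $\Sigma''=\Delta$, so $|i|\ge R-1$. As $|i+\Sigma'/a|\ge(|i|-\Sigma'/a)/K$, this case contributes at most
\[Cnm_n\sum_{|i|\ge R-1}e^{\gamma|i|-|i|/K}\,\bE\big[e^{\Sigma'/(Ka)}\big]\le CKe^{-R/(2K)}nm_n.\]
Letting $n\to\infty$, then $R\to\infty$, then $\eps\to0$, we find
\[\lim_{R\to\infty}\limsup_{n\to\infty}\frac{Q(|\Delta-b|>Ra)}{nm_n}=0.\]
On the other hand, \eqref{eq:max} and \eqref{A} give $Q(s<(\Delta-b)/a\le t)\sim nm_n\int_s^t\varphi(-x)\,\mathrm dx$. Hence $Z\sim nm_n$, that is, $\P(|\T|=n)\sim m_n/a$, and \eqref{eq:fluct} holds. Finally, \eqref{eq:circle} follows from Theorem \ref{thm:general} (ii).
\end{proof}

\section{The threshold for condensation}

We turn to Theorem \ref{thm:threshold}. It is convenient to allow any $u\ge w(b)$ with $u=o(b)$, and to define $v=w(u)$ and $\Theta$ from it. By Potter's bounds,
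\begin{equation}\label{eq:w}
w(y)/y\le(u/b)\,\delta^{-o(1)},\qquad a\le y\le b.
\end{equation}
The first factor of $\Theta$ is $(ab/u^2)\delta^{o(1)}$ when $u\ge a$, and it tends to infinity when $u\le a$. So, along any subsequence and for fixed $\theta$,
\begin{equation}\label{eq:half}
\begin{cases}
v\le a\text{ and }\Theta\to\infty&\text{if }u\le b\delta^\theta\text{ with }\theta>1/2,\\
\Theta\to0&\text{if }u\ge b\delta^\theta\text{ with }\theta<1/2.
\end{cases}
\end{equation}
Put
\[q=(n\bm(b))^2\,u/b.\]
We shall see that $q$ is the largest possible weight of configurations with two macroscopic jumps, and $\Theta q$ the smallest possible weight of those with only one. Note that $q\ge\delta^3$ when $u\ge b\delta^{3/4}$.

\subsection{Short intervals force condensation}
Assume \eqref{W} and $\Theta_n\to\infty$. By \eqref{eq:half}, we may take $u=\max(u_n,b\delta^{3/4})$ and still have $\Theta\to\infty$; moreover $u\le b\delta^{2/5}$. Tiling by the successive intervals $(y,y+w(y)]$, whose lengths are at most $3w(x)$ for $y\in[x,2x]$, we see that for large $x$
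\begin{equation}\label{eq:tile}
\mu((x,x+t])\asymp t\,\bm(x)/x,\qquad5w(x)\le t\le x.
\end{equation}

We bound $Z$ from below by Lemma \ref{lem:plant}, with the following set $D$. Take $y_1\in(b-20u,b-10u]$ and put $r_1=b-y_1$.
\begin{itemize}
\item If $v\le a$, take $y_2\in(r_1,r_1+200a]$.
\item If $v>a$, take $y_2\in(r_1-400v,r_1-200v]$, put $r_2=r_1-y_2$, and take $y_3\in(r_2,r_2+a]$. Here $w(v)\le b\delta^{6/5-o(1)}=o(a)$ by \eqref{eq:w}.
\end{itemize}
Estimate \eqref{eq:tile} applies to all these intervals. The measure of $D$ is therefore of order
\[\frac{un\bm(b)}{b}\cdot\frac{an\bm(u)}{u}\qquad\text{or}\qquad\frac{un\bm(b)}{b}\cdot\frac{vn\bm(u)}{u}\cdot\frac{an\bm(v)}{v},\]
respectively. In both cases $Z\ge c\Theta q$.

Fix $\eps>0$. By \eqref{eq:tile}, every interval of length $a$ in $(\eps b,2b]$ has $\mu$-measure at most $C_\eps u\bm(b)/b$. Lemma \ref{lem:poisson} and Mecke's formula give
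\[Q(\Delta^{(2)}>\eps b)\le Ce^{-1/\delta}+C\sum_{y_1,y_2\in(\eps b,2b]}n^2\mu(y_1)\mu(y_2)\,\bE\big[e^{-|y_1+y_2+\Sigma-b|/a}\big]\le C_\eps q=o(Z).\]
Thus $\Delta_n^{(2)}/b\to0$ in probability. Since $Z\ge\delta^3$, Corollary \ref{cor:upper} shows that with high probability fewer than $12$ degrees exceed $t_n$, and that their sum is $(1+o(1))b$. Hence $\Delta_n/b\to1$ in probability, and Theorem \ref{thm:general} (ii) gives \eqref{eq:circle}.

\subsection{A parity obstruction}\label{ss:parity}
All our counterexamples are obtained by moving mass over short distances.

\begin{lemma}\label{lem:move}
Let $\mu_0$ satisfy \eqref{H}. Consider disjoint cells $[g,g')$ with integer endpoints, far enough from $0$, such that $g'/g\to1$ as $g\to\infty$. Define $\mu$ by replacing the restriction of $\mu_0$ to each cell by a measure on $[g,g']\cap\Z$ with the same mass and first moment. Then $\mu$ satisfies \eqref{H} and \eqref{eq:ab} with the same $L$, $(a_n)$ and $(b_n)$.
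\end{lemma}

\begin{proof}
The mean is unchanged. Aperiodicity is preserved because a long initial segment is unchanged. The quantities $\bm(x)$ and $\E[\xi;\xi>x]$ change only if $x$ lies in a cell $[g,g')$. They then change by at most $\mu_0([g,g'))=o(L(x)/x)$ and $g'\mu_0([g,g'))=o(L(x))$ respectively, and $nL(a_n)\sim a_n$.
\end{proof}

To \emph{sweep} $\mu_0$ onto a finite set $G$ means to use the cells between consecutive points of $G$, and to move the mass of each cell to its two endpoints.

\subsubsection*{Construction}
Assume that $\Theta_n$ is bounded along a subsequence, to which we restrict $n$. By \eqref{eq:half}, $u=u_n\ge b\delta^{3/4}$. Thin the subsequence so that it starts late and the intervals $[a_n,3b_n]$ are disjoint. Let $\mu_0(k)=L(k)/k^2$ for large $k$, and put the remaining mass on $\{0,1\}$ so that $\mu_0$ is critical.

Choose an integer $N_1\sim20b/u$ and an odd integer $N_2\sim5000u/v$. Set $h'=2\lfloor b/(2N_1N_2)\rfloor$ and $h=N_2h'$, so that
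\[h\sim u/20,\qquad h'\sim10^{-5}v.\]
We have $|b-N_1h|\le2N_1N_2=n^{o(1)}=o(a)$, so we may assume that $b=N_1h$. For each $n$ of the subsequence, sweep $\mu_0$ onto each of the sets
\[G=h(\Z+\tfrac12)\cap[b/3,2b]\qquad\text{and}\qquad G'=h'\Z\cap[h/1000,b/4].\]
The resulting measure $\mu$ satisfies \eqref{H} by Lemma \ref{lem:move}. Mass located near $x$ has moved by at most $w(x)/4$, so $\mu$ satisfies \eqref{W}. Moreover,
\begin{equation}\label{eq:atoms}
\mu(g)\asymp h\bm(b)/b\quad(g\in G),\qquad\mu(y)\asymp h'\bm(y)/y\quad(y\in G').
\end{equation}
Two points of $G$ can add up to $b$. In contrast, one point of $G$ misses $b$ by at least $h/2$. Even with the help of points of $G'$, it misses $b$ by an element of $\Lambda=h'(\Z+\frac12)$.

\subsubsection*{Two macroscopic jumps}
Apply Lemma \ref{lem:plant} to the pairs $(g,b-g)$ with $g\in G\cap[0.4b,0.6b]$. By \eqref{eq:atoms},
\begin{equation}\label{eq:twojumps}
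Q(\Delta\le0.6b)\ge cq.
\end{equation}

\subsubsection*{One macroscopic jump}
For $x\ge a$,
\begin{equation}\label{eq:small}
\bP(\Sigma_{\le x/500}\ge x/4)\le\bP(\Sigma_{\le\sqrt{ax}}\ge x/8)+\bP(N_{>\sqrt{ax}}\ge60)\le C(a/x)^{20},
\end{equation}
by \eqref{eq:poi} and \eqref{eq:potter}. We bound $Q(\Delta\ge0.9b)$ by Lemma \ref{lem:poisson}. Let $x_0=\min G'\le h/500$. Let $\Sigma_0$ and $\Sigma_1$ be the sums of the points of $\Pi$ in $(a,x_0)$ and in $G'$.

The case $\Sigma>1.1b$ contributes at most $Ce^{-1/(10\delta)}$. Otherwise, $\Pi$ has exactly one point $g\in G$, and $\Sigma=g+\Sigma_1+\Sigma_0$. If $\Sigma_1=0$, then $|\Sigma-b|\ge h/4$ or $\Sigma_0\ge h/4$. By \eqref{eq:small}, this contributes at most $C(a/h)^{20}\le C\delta^5$. By Mecke's formula, the remaining contribution is at most
\[C\sum_{g\in G}\sum_{y\in G'}n^2\mu(g)\mu(y)\,\bE\big[e^{-|g+y+\Sigma_1+\Sigma_0-b|/a}\big].\]
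Group the values of $y$ into blocks $[ix_0,(i+1)x_0)$, $i\ge1$. As $g$ ranges over $G$ and $y$ over one block, the numbers $b-g-y-\Sigma_1$ are distinct elements of $\Lambda$. By \eqref{eq:atoms} and Potter's bounds, the maxima of $\mu(y)$ over the blocks have sum at most $Cv\bm(u)/u$. Setting $\psi(x)=\sum_{z\in\Lambda}e^{-|x-z|/a}$, we obtain
\begin{equation}\label{eq:onejump}
Q(\Delta\ge0.9b)\le C\delta^5+C\,\frac{un\bm(b)}b\cdot\frac{vn\bm(u)}u\cdot\bE[\psi(\Sigma_0)].
\end{equation}
We claim that
\begin{equation}\label{eq:psi}
\bE[\psi(\Sigma_0)]\le C\,\frac av\,\min(1,n\bm(v)).
\end{equation}
If $h'\le a$, this holds because $\psi\le Ca/h'$ and $n\bm(v)\ge c$. Suppose that $h'>a$, so that $n\bm(v)\le C$. The sum of $\psi$ over $h'$ consecutive integers is at most $Ca$, and $\mu=\mu_0$ on $(a,x_0)$. By Mecke's formula and a decomposition into blocks as above, the event that $\Pi$ has a point in $(h'/500,x_0)$ contributes at most $Can\bm(v)/v$. On the complementary event, use $\psi\le C$ everywhere, $\psi\le Ce^{-h'/(4a)}$ on $[0,h'/4]$, and \eqref{eq:small}. The contribution is at most $C(a/h')^{20}$, which is at most $Can\bm(v)/v$ by \eqref{eq:potter}. This proves \eqref{eq:psi}.

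Since $\Theta$ is bounded, \eqref{eq:onejump}, \eqref{eq:psi} and \eqref{eq:twojumps} give
\[Q(\Delta\ge0.9b)\le C\delta^5+C\Theta q\le C\,Q(\Delta\le0.6b).\]
So $\Delta_n/b_n$ does not tend to $1$ in probability, and \eqref{eq:circle} fails by Theorem \ref{thm:general} (ii). This completes the proof of Theorem \ref{thm:threshold}.\qed

\section{Prescribing the macroscopic degrees}

We finally prove Theorem \ref{thm:all}. Along a sparse sequence $(n_s:s\ge s_0)$, we make the support so thin that $b_{n_s}$ is not close to any short sum of large atoms, except for sums that we plant ourselves.

\subsection{The construction}
At stage $s$ we are given $M\le s$ elements $p^1,\dots,p^M$ of $\nabla$, each having exactly $k\ge2$ positive terms, with sum $1$. Writing $n=n_s$, we require
\begin{equation}\label{eq:stage}
k\le\lambda/s,\qquad p^j_i\ge1/\lambda\quad(i\le k,\ j\le M).
\end{equation}
These data are chosen as follows.
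\begin{itemize}
\item Consider the empirical measures of such lists $(p^1,\dots,p^M)$ with rational terms, for all $k$ and $M$. They form a countable dense set of probability measures on $\nabla$, because missing mass can be spread over many small terms. We use each list at infinitely many even stages. Then \eqref{eq:stage} holds if $n_s$ is large.
\item At odd stages we take $M=1$, $k=\lfloor\lambda/s\rfloor$ and $p^1_i=1/k$ for $i\le k$, and we also require $\omega_{n_s}\ge3s$.
\end{itemize}
Below, $s_0$ is a large absolute constant and $n_s$ is taken large enough in terms of $s$, $\mu_0$ and the previous stages. In particular, the intervals $[t_n/5,8b]$ of different stages are disjoint.

\begin{lemma}\label{lem:generic}
There are $U\in[1,2]$ and integers $y^j_i$ $(i\le k,\ j\le M)$ with the following properties. Let $G$ be the set of the integers $\lfloor U(1+1/s)^l\rfloor$, for $l\in\Z$ such that $(1+1/s)^l\in[t_n/4,4b]$, and let $F_j=\{y^j_1,\dots,y^j_k\}$.
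\begin{enumerate}
\item $|y^j_i-p^j_ib|\le b/\lambda^2+1$ and $|\sum_iy^j_i-b|\le k$.
\item The $y^j_i$ are distinct and do not belong to $G$.
\item Every multiset of at most $9k$ points of $G\cup F_1\cup\dots\cup F_M$ whose sum is within $\delta^{1/4}b$ of $b$ contains one of the sets $F_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $U$ uniform on $[1,2]$ and $U^j_i$ uniform on $[0,1]$, all independent. With indices $i$ read modulo $k$, put
\[y^j_i=\big\lfloor p^j_ib+b\lambda^{-2}(U^j_i-U^j_{i+1})\big\rfloor.\]
Then (i) always holds. Consider an integer linear combination of all our points before rounding, in which the coefficients of $y^j_1,\dots,y^j_k$ are not all equal for some $j$. Some $U^j_i$ then has a coefficient of absolute value at least $b/\lambda^2$. So the combination has a density bounded by $\lambda^2/b$. There are $P\le3s\lambda$ points in all. Applying the density bound to differences, we see that (ii) fails with probability at most $2P^2\lambda^2/b$.

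For (iii), regard the points as labelled. The number of multisets of at most $9k$ labels is
\[\binom{P+9k}{9k}\le\big(e(1+s^2/3)\big)^{9\lambda/s}\le e^{\lambda/8}.\]
Fix one which contains no $F_j$. If it violates (iii), its sum before rounding is within $2\delta^{1/4}b$ of $b$. If it contains some $y^j_i$, the density bound shows that this has probability at most $4\lambda^2\delta^{1/4}$. Otherwise the sum is $UA$ with $A$ deterministic. We may then assume $A\ge b/3$, and the probability is at most $12\delta^{1/4}$. Thus (iii) fails with probability at most $12\lambda^2e^{-\lambda/8}$. For $n_s$ large, the two failure probabilities have sum less than $1$.
\end{proof}

We have $\min G\le t_n$ and $\max G\ge2b$. If $n_s$ is large, regular variation of the tail of $\mu_0$ shows that, whatever $U$, each cell between consecutive points of $G$ has $\mu_0$-mass at least $\delta^{3/2}/n$ and has its barycenter in its middle half. We replace $\mu_0$ on these cells as follows. Each $y^j_i$ receives mass exactly $\delta^2/n$. The rest of the mass of each cell goes to its endpoints, so as to preserve the first moment. This is possible because $kM\delta^2\le\lambda\delta^2$ is negligible compared with $\delta^{3/2}$.

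Doing this at every stage defines $\mu$. By Lemma \ref{lem:move}, it satisfies \eqref{H} with the same $L$, $(a_n)$ and $(b_n)$.

\subsection{Proof of Theorem \ref{thm:all}}
We apply the estimates of Section \ref{sec:walk} to this fixed measure $\mu$, along $n=n_s$. Let $E_j$ be the event that the values among $\xi_1,\dots,\xi_n$ exceeding $2\delta^{1/4}b$ are exactly the $k$ points of $F_j$, each taken once. These events are disjoint, and $y^j_i\ge b/(2\lambda)>2\delta^{1/4}b$. Since $k\le\ln n$, \eqref{eq:llt} and \eqref{eq:extra} give, uniformly in $j$,
\begin{align*}
Q(E_j)&=\frac{n!}{(n-k)!}\Big(\frac{\delta^2}n\Big)^ka\,\P\Big(S_{n-k}=n-1-\sum_iy^j_i,\ \max_{i\le n-k}\xi_i\le2\delta^{1/4}b\Big)\\
&=(\varphi(0)+o(1))\,\delta^{2k}.
\end{align*}

Suppose that $N_{>t_n}\le9k$ and $|\Sigma_{>t_n}-b|\le\delta^{1/4}b$. The values exceeding $t_n$ then lie in $(t_n,2b]$, hence in $G\cup F_1\cup\dots\cup F_M$. By Lemma \ref{lem:generic} they include some $F_j$, and the remaining ones have sum at most $\delta^{1/4}b+k$. So $E_j$ occurs. By Corollary \ref{cor:upper}, and since $\delta^{2k}\ge e^{-2\lambda^2}$,
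\[Q(\text{no }E_j\text{ occurs})\le C\delta^{3k}+C\exp(-\delta^{-1/4})=o(\delta^{2k}).\]
Therefore, given $S_n=n-1$, each $E_j$ has probability $(1+o(1))/M$, uniformly in $j$. On $E_j$,
\[\sup_{i\ge1}\big|\Delta^{(i)}/b-p^j_i\big|\le2/\lambda^2.\]

The even stages now give (i), because the set of subsequential limits is closed. At odd stages, with probability tending to $1$,
\[\Delta_n\le b/k+2b/\lambda^2\le3sb/\lambda\le\omega_nb/\lambda,\]
which gives (ii). Finally, by (i) there is a subsequence along which $\Delta_n^{(1)}/b_n$ and $\Delta_n^{(2)}/b_n$ both tend to $1/2$ in probability. Along it, \eqref{eq:hyp} shows that the ratio $\hyp/\diam$ of $\Loop(\T_n)$ is at most $2/3$ with high probability. This ratio is invariant under scaling, is continuous at spaces of positive diameter, and equals $1$ for a circle. This gives (iii).\qed

\end{document}
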